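\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Conjugator length in filiform groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

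\begin{abstract}
Bridson and Riley showed that the model filiform group of class $d$ has conjugator length function $n^d$. We prove that an arbitrary filiform group of class $d$ has conjugator length function $n^d$ if and only if its Lie algebra is Carnot, and that all other filiform groups satisfy the sharp lower bound $n^{2\lfloor d/2\rfloor+2}$. We calculate the function exactly for the metabelian filiform groups and for those whose leading structure constants do not vanish; the exponent is a rational number governed by Pad\'e approximation to $e^z$. Outside these families the exponent can be quadratic in $d$, and two lattices in the same filiform Lie group can have inequivalent conjugator length functions. We also give an upper bound for all torsion-free nilpotent groups whose degree, in each class, is linear in the Hirsch length.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 20F65, 20F10, 20F18, 17B30

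\noindent\emph{Key words and phrases:} nilpotent groups, filiform groups, conjugator length
\end{abstract}

\maketitle

\section{Introduction}

The \emph{conjugator length function} of a finitely generated group $\G$ records how far one must search in order to certify that two elements are conjugate: $\CL_\G(n)$ is the maximum, over conjugate pairs $u,v$ of word length at most $n$, of the length of a shortest element conjugating $u$ to $v$. Among finitely presented groups these functions are now known to be very diverse \cite{GW}; see \cite{BRS} for a survey. For nilpotent groups they are bounded by polynomials \cite{MMNV}, but they are hard to determine. Bridson and Riley realised every integer degree $d\ge2$ in two ways, by 2-step nilpotent groups \cite{BR2} and by the model filiform groups $\G_d=\Z^d\rtimes\Z$, in which $\Z$ acts by a single unipotent Jordan block \cite{BR}. Der\'e and Vandermeersch \cite{DV} went on to realise every rational exponent $\ge 2$ by a 2-step group. They also proved the lower bound $n^c$ for torsion-free nilpotent groups of class $c\ge 2$, and showed that lattices in a product of Heisenberg groups can have inequivalent conjugator length functions.

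The purpose of this article is to find out what becomes of the theorem $\CL_{\G_d}(n)\simeq n^d$ of \cite{BR} when the word ``model'' is removed. A \emph{filiform group} of class $d$ is a finitely generated, torsion-free nilpotent group of class $d$ whose Hirsch length is $d+1$, the least possible. We always assume $d\ge3$. Such a group is \emph{Carnot} if its real Malcev Lie algebra $\fg$ is isomorphic to the graded algebra associated to its lower central series $\fg=\fg_1\supset\fg_2\supset\cdots$. The groups $\G_d$ are Carnot. Our first theorem extends the result of Bridson and Riley as far as it will go and supplies a converse.

\begin{theorem}\label{t:carnot}
Let $\G$ be a filiform group of class $d$. If $\G$ is Carnot then $\CL_\G(n)\simeq n^d$. Otherwise $\CL_\G(n)\succeq n^{2\lfloor d/2\rfloor+2}$, and this bound is attained for every $d\ge4$.
\end{theorem}

To describe the functions that occur, we need an invariant that goes back to Blackburn's work on $p$-groups of maximal class \cite{Bla}. Put
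$$\fm=\fm_1=\{X\in\fg \mid [X,\fg_2]\subseteq\fg_4\}\quad\text{and}\quad \fm_i=\fg_i\ \text{ for } i\ge2 .$$
The \emph{degree of commutativity} of $\G$ is the greatest integer $\ell\le d-1$ such that $[\fm_i,\fm_j]\subseteq\fm_{i+j+\ell}$ for all $i,j\ge1$. We call $\G$ \emph{non-degenerate} if $\ell\ge1$ and $[\fm_i,\fm_j]=\fm_{i+j+\ell}$ whenever $i\ne j$. For given $d$ and $\ell$, this is a Zariski-open condition on the structure constants. For $\ell\ge 1$, define
$$
\alpha(d,\ell)=(\ell+1)\left(1+\frac{d-\ell-1}{\lceil \ell/2\rceil}\right).
$$

\begin{theorem}\label{t:exact}
Let $\G$ be a filiform group of class $d$ with degree of commutativity $\ell$.
\begin{enumerate}
\item If $\G$ is metabelian or non-degenerate, then $\CL_\G(n)\simeq n^{\alpha(d,\ell)}$.
\item If $\ell=0$ and $\G/Z(\G)$ is metabelian or non-degenerate, with degree of commutativity $\ov\ell$, then $\CL_\G(n)\simeq n^{\max\{d,\,\alpha(d-1,\ov\ell)\}}$.
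\end{enumerate}
\end{theorem}

The theorem of \cite{BR} is the case $\ell=d-1$. Each value $1\le\ell\le d-3$ is taken by a metabelian group and by a non-degenerate one (Example~\ref{ex:families}). For instance, $\ell=1$ gives $n^{2d-2}$ and $\ell=2$ gives $n^{3d-6}$, while $(d,\ell)=(8,4)$ gives $n^{25/2}$. Every filiform group of Hirsch length at most $6$ is covered.

One would like a formula of this kind, in terms of $\fg$, that is valid for all filiform groups. There is none: when leading structure constants vanish, arithmetic intervenes.

\begin{theorem}\label{t:degenerate}
Let $k=\lfloor d/4\rfloor$.
\begin{enumerate}
\item For each $d\ge36$ there is a filiform group of class $d$ with $\CL(n)\simeq n^{k(k-2)}$.
\item For each sufficiently large $d$ there are filiform groups $\G$ and $\G'$ of class $d$ that are lattices in the same Lie group and satisfy
$$\CL_{\G}(n)\succeq n^{k(k-3)/2}\quad\text{and}\quad \CL_{\G'}(n)\preceq n^{k^2/3+O(k)}.$$
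\end{enumerate}
All of these groups have $\ell>d/2$.
\end{theorem}

Our last result is an upper bound that needs no hypothesis on the structure constants.

\begin{theorem}\label{t:upper}
Let $\G$ be a finitely generated, torsion-free nilpotent group of class $c\ge2$, and let $R=\sum_i(i-1)\dim(\fg_i/\fg_{i+1})$. Then $\CL_\G(n)\preceq n^{1+2^{c-2}R}$. If $\G$ is filiform of class $d$, then $\CL_\G(n)\preceq n^\beta$ with $\beta=2^{\lfloor d/(\ell+1)\rfloor}d^2$.
\end{theorem}

If the Hirsch length is $m$ then $R<cm$, so the first degree is linear in $m$ for fixed $c$. The argument of \cite{MMNV} gives degree $2^m(6mc^2)^{m^2}$ (see \cite[\S4.3]{BRS}). For $c=2$ we recover the sharp bound of \cite{BR2}. By the second assertion, the quadratic order in Theorem~\ref{t:degenerate} is optimal among filiform groups with $\ell\ge\varepsilon d$, for any fixed $0<\varepsilon\le1/2$. We do not know whether a bound of degree $O(d^2)$ holds for all filiform groups.

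\medskip
\noindent\textbf{An outline of the proofs.} The argument in \cite{BR} is an induction on $d$. We work instead in the Malcev completion $G$, where the problem has two parts: one must find a short conjugator in $G$, and then move it into $\G$ along the centraliser. The cost of the second part is controlled by the lengths of integral vectors that span the centraliser (Section~\ref{s:distance}). For the groups in Theorem~\ref{t:exact} this cost is small (Section~\ref{s:cent}); for those in Theorem~\ref{t:degenerate} it dominates (Section~\ref{s:degenerate}).

For the first part, write $\fg=\R T\ltimes\fm$. Elements outside $\exp\fm$ turn out to be harmless: if $\ell\ge1$ they have conjugators of quadratic length. (This is the laborious case in \cite{BR}, where the bound obtained is $n^d$.) An element of $\fm_k$ can be regarded as a truncated polynomial in $z$, on which $\exp(sT)$ acts as multiplication by $e^{sz}$. The action of $\exp\fm$ does not disturb the first $\ell+1$ coefficients. So if two short elements are conjugate and $s$ is large, their ratio must approximate $e^{sz}$ to order $\ell$ while having small coefficients. The extremal pairs are the numerators and denominators of Pad\'e approximants, and the length of the conjugator is the size of the first error term. This gives the lower bounds in Section~\ref{s:distance}, and the matching upper bounds in Sections~\ref{s:pade} and~\ref{s:real}.

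\section{Preliminaries}\label{s:prelim}

As usual, $f\preceq g$ means that $f(n)\le Cg(Cn+C)+C$ for some constant $C$, and $f\simeq g$ means $f\preceq g\preceq f$. We write $x\ll y$ if $|x|\le Cy$ for a constant $C$ depending only on the group, its generating set and the basis chosen below. The word ``bounded'' is used in the same sense.

We recall some Malcev theory \cite[Chapter 5]{CG}. A finitely generated, torsion-free nilpotent group $\G$ is a lattice in a simply connected nilpotent Lie group $G$, and the $\Q$-span of $\log\G$ is a rational form of its Lie algebra $\fg$. Every rational form arises in this way. If $\Lambda$ is the $\Z$-span of a rational basis, there is a positive integer $N$ with
$$N\Lambda\subseteq\log\G\subseteq N^{-1}\Lambda .$$
For $u,v\in\G$ we write $U=\log u$ and $V=\log v$. We put $g\cdot U=\Ad(g)U$, so that $gug^{-1}=v$ if and only if $g\cdot U=V$, and $\exp(X)\cdot U=e^{\ad X}U$. The centraliser of $u$ in $G$ is $\exp\fz(U)$, where $\fz(U)=\ker\ad U$.

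For the rest of this section $\G$ is filiform of class $d$. The next two lemmas are due to Vergne \cite{Ver}. We include proofs because we need the basis to be rational.

\begin{lemma}\label{l:basis}
There is a rational basis $T,A_1,\dots,A_d$ of $\fg$ and a number $\epsilon\in\Q$ such that $A_i,\dots,A_d$ span $\fm_i$ and, with $A_i=0$ for $i>d$,
$$[T,A_i]=A_{i+1},\qquad [A_i,A_j]\in\fm_{i+j+1}\ \text{ if } i+j\ne d,\qquad [A_i,A_{d-i}]=(-1)^i\epsilon A_d .$$
If $\epsilon\ne0$ then $d$ is odd and $d\ge5$.
\end{lemma}

\begin{proof}
For $2\le i<d$ the centraliser of $\fg_i/\fg_{i+2}$ is a rational hyperplane containing $\fg_2$. Choose a rational vector $T$ outside all of these and a rational $A_1\in\fm\smallsetminus\fg_2$. Setting $A_{i+1}=[T,A_i]$ gives a basis. For $i+j\le d$ write $[A_i,A_j]\equiv b_{ij}A_{i+j}$ modulo $\fm_{i+j+1}$. Then $b_{12}=0$, and since $\ad T$ is a derivation, $b_{ij}=b_{i+1,j}+b_{i,j+1}$ for $i+j<d$.

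Suppose that some $b_{ij}$ is non-zero, and let $K=i+j$ be minimal. The recurrence gives $b_{i,K-i}=(-1)^i\epsilon$ for all $i$, with $\epsilon\neq 0$. By antisymmetry $K=2r-1$ is odd, and $K\ge5$ because $b_{12}=0$. If $K<d$, then the recurrence, starting from $b_{rr}=0$, gives $b_{1K}=-(r-1)\epsilon\ne0$. But the Jacobi identity for $A_1,A_2,A_{K-2}$ gives $b_{2,K-2}b_{1K}=0$. So $K=d$.
\end{proof}

We fix this basis and put $D=\ad T$. The $A_i$-coordinates of vectors $U,V,X,\dots$ are written $u_i,v_i,x_i,\dots$. A vector has \emph{depth} $k$ if it lies in $\fm_k\smallsetminus\fm_{k+1}$. The \emph{leading structure constants} $c_{ij}$ are defined for $i+j+\ell\le d$ by
$$[A_i,A_j]\equiv c_{ij}A_{i+j+\ell}\pmod{\fm_{i+j+\ell+1}} .$$
Thus $\G$ is non-degenerate if and only if $\ell\ge1$ and $c_{ij}\neq0$ whenever $i\ne j$.

Observe that $\ell=0$ if and only if $\epsilon\ne0$. In that case $\G$ is not metabelian, as $[A_2,A_{d-2}]\ne0$, and $\G/Z(\G)$ is a filiform group with Lie algebra $\fg/\fm_d$ whose degree of commutativity is positive.

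\begin{lemma}\label{l:carnot}
$\G$ is Carnot if and only if either $\fm$ is abelian, or $\ell=0$ and $\fm/\fm_d$ is abelian.
\end{lemma}

\begin{proof}
The condition is invariant under isomorphism and holds in the associated graded algebra, so it is necessary. If $\fm$ is abelian then our basis defines a grading. In the remaining case, $[X,Y]=\omega(X,Y)A_d$ on $\fm$, where $\omega$ is an alternating form for which $D$ is skew. For a power series $f$ put $\mu(f)=\omega(A_1,f(D)A_1)$. Then $\mu(z^j)=0$ if $j$ is even or $j>d-2$, and $\mu(z^{d-2})=-\epsilon$. As $d$ is odd, there is an even polynomial $w$ with $w(0)=1$ such that $\mu(f)$ is the coefficient of $z^{d-2}$ in $-\epsilon wf$. After replacing each $A_i$ by $w(D)^{-1/2}A_i$, we have $[A_i,A_j]=0$ unless $i+j=d$, so the new basis defines a grading.
\end{proof}

\begin{example}\label{ex:families}
Let $1\le\ell\le d-3$. The brackets $[A_1,A_j]=A_{j+\ell+1}$ and $[A_i,A_j]=0$, for $i,j\ge2$, define a metabelian algebra with degree of commutativity $\ell$. A non-degenerate one has basis $e_1,e_{\ell+1},\dots,e_{\ell+d}$ and the Witt brackets $[e_i,e_j]=(j-i)e_{i+j}$, where $e_i=0$ for $i>\ell+d$.
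\end{example}

Every element of $G$ has the form $\exp(X)\exp(sT)$ with $X\in\fm$. Suppose that $\ell\ge1$, that $U$ has depth $k<d$, and that this element takes $U$ to $V$. Since $[\fm,\fm_k]\subseteq\fm_{k+\ell+1}$,
\begin{equation}\label{e:s}
V\equiv e^{sD}U \pmod{\fm_{k+\ell+1}},\qquad v_k=u_k,\qquad s=(v_{k+1}-u_{k+1})/u_k .
\end{equation}
In particular $s$ is determined by $U$ and $V$, and $\fz(U)\subseteq\fm$.

\section{Coordinates and distance}\label{s:distance}

For the moment let $\G$ be any finitely generated, torsion-free nilpotent group. Fix a rational basis $(E_i)$ of $\fg$, with weights $w_i$, such that $\fg_j$ is spanned by the $E_i$ with $w_i\ge j$. In the filiform case we use the basis of Lemma~\ref{l:basis}, where $T$ has weight $1$ and $A_i$ has weight $i$. For $X=\sum x_iE_i$ and $\rho\ge1$ define
$$\|X\|=\max_i|x_i|^{1/w_i},\qquad |X|_\rho=\max_i |x_i|\rho^{-w_i},$$
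and put $\|g\|=\|\log g\|$. By a theorem of Guivarc'h \cite{Gui}, the word length of $\gamma\in\G$ is Lipschitz equivalent to $\|\gamma\|$. Note that $\|X\|\ll\rho$ if and only if $|X|_\rho\ll1$, and that $|[X,Y]|_\rho\ll|X|_\rho|Y|_\rho$. By the Baker--Campbell--Hausdorff formula, the bound $\|g\|\ll\rho$ is therefore preserved by products of boundedly many elements. In the filiform case we have the stronger estimate
\begin{equation}\label{e:gain}
|[X,Y]|_\rho\ll\rho^{-\ell}|X|_\rho|Y|_\rho\qquad\text{for }X,Y\in\fm .
\end{equation}

We say that a subspace of $\fg$ is \emph{$\rho$-spanned} if it is spanned by vectors $Y\in\Lambda$ with $\|Y\|\ll\rho$. The following lemma bounds the covering radius of a centraliser, a quantity that also plays a role in \cite[\S2.1]{DV}.

\begin{lemma}\label{l:round}
Let $u$ and $v$ be conjugate in $\G$. If $g\cdot U=V$ for some $g\in G$ with $\|g\|\ll\rho$, and $\fz(U)$ is $\rho$-spanned, then $u$ is conjugated to $v$ by an element of $\G$ of length $\ll\rho$.
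\end{lemma}

\begin{proof}
Each term of the lower central series of $\fz(U)$ is spanned by iterated brackets of the given vectors. Clearing bounded denominators, we obtain a basis $Y_1,\dots,Y_p\in N\Lambda$ of $\fz(U)$ that is adapted to this series and has $\|Y_j\|\ll\rho$. Then $Z_j=\exp(\R Y_j+\dots+\R Y_p)$ is normal in the centraliser $Z_1$, and $Z_j/Z_{j+1}\cong\R$. So each element of $Z_j$ can be written $\exp(\theta Y_j)\,z\exp(Y_j)^m$ with $0\le\theta<1$, $z\in Z_{j+1}$ and $m\in\Z$. Iterating, each element of $Z_1$ can be written $g'\gamma'$ with $\|g'\|\ll\rho$ and $\gamma'\in Z_1\cap\G$. Apply this to $g^{-1}\gamma$, where $\gamma\in\G$ conjugates $u$ to $v$. Then $\gamma\gamma'^{-1}=gg'$ is the required element.
\end{proof}

\subsection*{Lower bounds for Theorems \ref{t:carnot} and \ref{t:exact}}

From now until Section~\ref{s:upper}, $\G$ is filiform of class $d$. First we recall the argument of \cite{BR,DV} showing that
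\begin{equation}\label{e:nd}
\CL_\G(n)\succeq n^d .
\end{equation}
The element $\exp(Nn^dT)$ takes $U=NA_{d-1}$ to $V=U+N^2n^dA_d$, and $\|V\|\ll n$. If $\exp(Y)\cdot U=V$ then $V-U=[Y,U]$, which depends only on the weight $1$ coordinates of $Y$. So $n^d\ll\|Y\|$.

\begin{proposition}\label{p:lower}
Suppose that $\ell\ge1$ and $\fm$ is not abelian. Let $k$ be maximal with $[\fm,A_k]\ne0$. Then $[A_1,A_k]$ is non-zero, of depth $k+q$ say, where $q\ge2$ and $2k+q\ge d+2$. Moreover
$$\CL_\G(n)\succeq n^{q(1+k/r)},\qquad\text{where } r=\lfloor q/2\rfloor .$$
The same bound holds for any filiform group $\widetilde\G$ that has degree of commutativity $0$ and $\widetilde\G/Z(\widetilde\G)=\G$.
\end{proposition}

\begin{proof}
As $\fm_{k+1}$ is central in $\fm$ and $D$ is a derivation, $[A_j,A_k]=D^{j-1}[A_1,A_k]$. Hence $[A_1,A_k]\neq0$, with $q\ge\ell+1\ge2$, and $[\fm,A_k]=\fm_{k+q}$. Taking $j=k$ gives $(k+q)+(k-1)>d$. For $X\in\fm$ and $W\in\fm_k$ we have
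\begin{equation}\label{e:linear}
\exp(X)\cdot W=W+w_k[X,A_k].
\end{equation}

We use a Pad\'e approximant $h/f$ to the exponential \cite{Pade}. With $\partial=d/dz$, let $f$ be the polynomial $(1+\partial)^{-(q-r)}z^r$, and let $h$ be the Taylor polynomial of $e^zf$ of order $q-r-1$. Both are rational of degree at most $r$, and $h(0)=f(0)=r!\binom{r-q}{r}$ is a non-zero integer. Since $\partial^{q-r}(e^zf-h)=z^re^z$, the function $e^zf-h$ vanishes to order exactly $q$ at $0$.

For a positive integer $s$, put $U=Nf(sD)A_k$ and $V=Nh(sD)A_k$. Then
$$\|U\|,\ \|V\|\ll\max_{0\le i\le r}s^{i/(k+i)}=s^{r/(k+r)} .$$
The vector $V-e^{sD}U$ has depth $k+q$, and its leading coordinate is a fixed multiple of $s^q$. So there is $X\in\fm$ with
\begin{equation}\label{e:X}
Nf(0)[X,A_k]=V-e^{sD}U
\end{equation}
whose coordinates are rational polynomials in $s$ without constant term. If $s$ is a multiple of a suitable fixed integer, then $U,V,X$ and $sT$ lie in $N\Lambda$. By \eqref{e:linear}, $u$ and $v$ are then conjugate in $\G$.

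By \eqref{e:s} and \eqref{e:linear}, every conjugator has the form $\exp(X)\exp(sT)$ with the same $s$ and with $X$ a solution of \eqref{e:X}. Comparing $A_{k+q}$-coordinates shows that $s^q\ll|x_1|$, and $x_1$ is also the $A_1$-coordinate of the logarithm of the conjugator. Taking $s$ comparable to $n^{1+k/r}$ gives the bound.

For $\widetilde\G$, use a basis $T,A_1,\dots,A_{d+1}$ from Lemma~\ref{l:basis}, its image in $\fg$, and an integer $N$ that serves for both groups. Lift $U,V,X$ with last coordinate $0$. Then $\exp(X)\exp(sT)\cdot U=V+yA_{d+1}$ for some $y$. Applying $\exp(NA_{d+1-k})$ changes $y$ by the non-zero constant $\pm N^2f(0)\epsilon$ and has no other effect. So $U$ is conjugate under $\widetilde\G$ to a vector $V+yA_{d+1}$ with $y$ bounded, and any conjugator projects to a conjugator from $u$ to $v$ in $\G$.
\end{proof}

\section{Centralisers in filiform groups}\label{s:cent}

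Assume $\ell\ge1$. For $k<d$ let
$$J_k=\{j\ge1 \mid j+k+\ell\le d,\ c_{jk}\ne0\}.$$
If $U$ has depth $k$, then the vectors $[T,U]$ and $[A_j,U]$, for $j\in J_k$, have the distinct depths $k+1$ and $j+k+\ell$. So $\ad U$ has rank at least $1+|J_k|$.

\begin{definition}
A vector $U$ of depth $k<d$ is \emph{regular} if $\ad U$ has rank $1+|J_k|$. The index $k$ is \emph{full} if $J_k$ contains every $j\ne k$ with $j+k+\ell\le d$.
\end{definition}

If a subspace of codimension $|J_k|$ in $\fm$ commutes with $U$, then it equals $\fz(U)$ and $U$ is regular.

\begin{proposition}\label{p:cent}
Let $U$ have depth $k<d$. If $k$ is full or $\G$ is metabelian, then $U$ is regular and $\fz(U)=\R U+\fm_p$ for some $p\ge1$.
\end{proposition}

\begin{proof}
If $k$ is full, take $p=\max\{1,\,d-k-\ell+1\}$. Then $\R U+\fm_p$ commutes with $U$. Its codimension in $\fm$ is the number of $j<p$ with $j\ne k$, which is $|J_k|$.

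Now let $\G$ be metabelian. We may assume $k+\ell<d$, as otherwise $k$ is full. Then some $c_{ij}$ is non-zero, by the maximality of $\ell$. For $i,j\ge2$ we have $[A_i,A_j]=0$, and hence $[A_1,A_{j+1}]=D[A_1,A_j]$. So the $c_{1j}$ with $j\ge2$ are all equal and non-zero. Thus $k=1$ is full, while for $k\ge2$ we have $J_k=\{1\}$ and can take $p=2$.
\end{proof}

Knowing the dimension of a centraliser allows us to conjugate one coordinate at a time. The next lemma holds for all $\ell\ge0$.

\begin{lemma}\label{l:sweep}
Let $U\in\fg$ and let $p$ be the rank of $\ad U$. Suppose that there are $X_1,\dots,X_p\in\fg$, integers $2\le\lambda_1<\dots<\lambda_p\le d$ and non-zero numbers $\kappa_i$ such that
$$[X_i,W]\equiv\kappa_iA_{\lambda_i}\pmod{\fm_{\lambda_i+1}}\qquad\text{for all }W\in G\cdot U.$$
Then for each $V\in G\cdot U$ there is a sequence $U=W_0,W_1,\dots,W_p=V$ with $W_i=\exp(t_iX_i)\cdot W_{i-1}$, where $t_i\kappa_i$ is the $A_{\lambda_i}$-coordinate of $V-W_{i-1}$.
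\end{lemma}

\begin{proof}
Modulo $\fm_{\lambda_i+1}$, the element $\exp(tX_i)$ acts on the orbit by adding $t\kappa_iA_{\lambda_i}$. Consider the map $(t_1,\dots,t_p)\mapsto\exp(t_pX_p)\cdots\exp(t_1X_1)\cdot U$. Followed by projection to the coordinates $\lambda_1,\dots,\lambda_p$, it is a triangular diffeomorphism of $\R^p$. So it is a proper immersion, and its image is open and closed in the connected $p$-manifold $G\cdot U$. Hence it is onto. The formula for $t_i$ holds because the later steps do not change the $A_{\lambda_i}$-coordinate.
\end{proof}

\section{Quantifying Pad\'e approximation}\label{s:pade}

The pairs constructed in Proposition~\ref{p:lower} are extremal because of the following fact.

\begin{lemma}\label{l:pade}
For each $r\ge1$ there is a constant $C_r$ such that, if $f=\sum f_iz^i$ and $h=\sum h_iz^i$ are real polynomials with $e^zf\equiv h\pmod{z^{2r}}$, then
$$\max_{i<r}|f_i|\le C_r\max_{r\le i<2r}\max\{|f_i|,|h_i|\}.$$
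\end{lemma}

\begin{proof}
We may assume that the degrees are less than $2r$. The pairs $(f,h)$ then form a finite-dimensional vector space, and it is enough to show that the right-hand maximum is a norm on it. If it vanishes, then $f$ and $h$ have degree less than $r$. Differentiating $r$ times gives $e^z(1+\partial)^rf\equiv0\pmod{z^r}$. So $(1+\partial)^rf=0$, whence $f=h=0$.
\end{proof}

\begin{lemma}\label{l:first}
Assume $\ell\ge1$. Let $u,v\in\G$ be conjugate elements of length at most $n$, where $U$ has depth $k<d$, and let $s$ be as in \eqref{e:s}. Put $\rho=n^{\alpha(d,\ell)}$ and $\eta=|u_k|\rho^{-k}$. Then
$$s\ll\rho,\qquad |V|_\rho\ll\eta,\qquad |e^{sD}U-V|_\rho\ll\eta\rho^{-\ell}.$$
\end{lemma}

\begin{proof}
We have $|u_k|=|v_k|\ge1/N$ and $u_i,v_i\ll n^i$. The first two estimates follow, because $\alpha(d,\ell)\ge d\ge k+1$. If $k+\ell\ge d$ then $e^{sD}U=V$, so assume $k\le d-\ell-1$. Put $r=\lceil\ell/2\rceil$ and $S=n^{1+k/r}$. Then $S^{\ell+1}\le\rho$, and $n^{k+i}\le S^i$ for $i\ge r$. We claim that $W=e^{sD}U$ satisfies
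\begin{equation}\label{e:claim}
w_{k+i}\ll S^i\qquad\text{for }i\ge r.
\end{equation}
If $|s|\le n$ then $w_{k+i}\ll n^{k+i}$ and we are done. Otherwise write $U=f(sD)A_k$ and $V=h(sD)A_k$, with $f_i=u_{k+i}/s^i$ and $h_i=v_{k+i}/s^i$. For $i\ge r$ we have $f_i,h_i\ll n^{k}(n/|s|)^r=(S/|s|)^r$. Since $2r\le\ell+1$, the congruence in \eqref{e:s} allows us to apply Lemma~\ref{l:pade}, so $f_i\ll(S/|s|)^r$ for all $i$. The case $i=0$ gives $s\ll S$. Hence, for $i\ge r$,
$$w_{k+i}=s^i\sum_{j\le i}\frac{f_j}{(i-j)!}\ll|s|^{i-r}S^r\ll S^i,$$
which proves \eqref{e:claim}.

Now $w_{k+i}-v_{k+i}$ vanishes for $i\le\ell$. For $i>\ell$ it is $\ll S^i\le S^{(\ell+1)(i-\ell)}\le\rho^{i-\ell}$. So $|W-V|_\rho\ll\rho^{-k-\ell}\ll\eta\rho^{-\ell}$.
\end{proof}

\section{The lengths of real conjugators}\label{s:real}

In this section $u,v\in\G$ are conjugate elements of length at most $n$.

\begin{proposition}\label{p:regular}
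If $\ell\ge1$ and $U$ is regular, then $g\cdot U=V$ for some $g\in G$ with $\|g\|\ll n^{\alpha(d,\ell)}$.
\end{proposition}

\begin{proof}
Keep the notation of Lemma~\ref{l:first}. Lemma~\ref{l:sweep} applies with $T$ followed by the $A_j$, for $j\in J_k$ in increasing order; the constants $\kappa_i$ are $u_k$ and $c_{jk}u_k$. The first step is $\exp(sT)$, with $s\ll\rho$, and after it the current vector $W$ satisfies
\begin{equation}\label{e:inv}
|W-V|_\rho\ll\eta\rho^{-\ell}.
\end{equation}
Suppose that \eqref{e:inv} holds before the step $\exp(tA_j)$. Then $tu_k\ll\eta\rho^{-\ell}\rho^{j+k+\ell}=|u_k|\rho^j$, so $\|tA_j\|\ll\rho$. Also $|W|_\rho\ll\eta$, so \eqref{e:gain} gives $|\exp(tA_j)\cdot W-W|_\rho\ll\eta\rho^{-\ell}$, and \eqref{e:inv} persists. There are at most $d$ steps, and $g$ is their product.
\end{proof}

\begin{proposition}\label{p:outside}
If $U\notin\fm$, then $u$ is conjugated to $v$ by an element of $\G$ of length $\ll n^2$ when $\ell\ge1$, and of length $\ll n^3$ when $\ell=0$.
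\end{proposition}

\begin{proof}
Every $W\in G\cdot U$ has the form $aT+u_1A_1+W'$ with $W'\in\fm_2$, where $a$ is independent of $W$ and $1/N\le|a|\ll n$. By Lemma~\ref{l:basis}, $[A_j,W]\equiv-aA_{j+1}$ modulo $\fm_{j+2}$ for $j\le d-2$, and $[A_{d-1},W]=a'A_d$ with $a'=\epsilon u_1-a$. Counting dimensions, $\fz(U)$ is spanned by $U$ and $A_d$, together with $A_{d-1}$ if $a'=0$. So $\fz(U)$ is $n$-spanned, and Lemma~\ref{l:sweep} applies with $A_1,\dots,A_{d-2}$, followed by $A_{d-1}$ if $a'\ne0$.

Put $\rho=n^2$ and $\eta=|a|/\rho$. Then $|U'|_\rho,|V'|_\rho\ll n^{-2}\ll\eta$. Suppose that $|W'|_\rho\ll\eta$ before the step $\exp(tA_j)$, where $j\le d-2$. Then $ta\ll\eta\rho^{j+1}$, so $\|tA_j\|\ll\rho$. Since $[A_j,A_1]\in\fm_{j+2}$,
$$|[tA_j,W]|_\rho\ll|aT|_\rho+\rho^{-1}|u_1A_1|_\rho+|W'|_\rho\ll\eta ,$$
and the bound on $W'$ persists. In the step $\exp(tA_{d-1})$, if there is one, $t\ll|a/a'|\rho^{d-1}$. If $\ell\ge1$ then $|a/a'|=1$. In any case $a/a'\ll n$, because $a'$ has bounded denominator. Lemma~\ref{l:round} completes the proof.
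\end{proof}

\section{The proofs of Theorems \ref{t:carnot} and \ref{t:exact}}

In proving upper bounds we need only consider conjugate elements $u,v$ of length at most $n$ for which $U$ has depth $k<d$. Indeed, $u=v$ if $U\in\fm_d$, and Proposition~\ref{p:outside} deals with $U\notin\fm$.

\begin{proof}[Proof of Theorem \ref{t:exact}]
(1) In a non-degenerate group every index is full. So in both cases Proposition~\ref{p:cent} shows that $U$ is regular and $\fz(U)$ is $n$-spanned. The upper bound follows from Proposition~\ref{p:regular} and Lemma~\ref{l:round}.

If $\fm$ is abelian then $\alpha(d,\ell)=d$ and the lower bound is \eqref{e:nd}. If not, then $\ell\le d-3$ and $c_{1,d-\ell-1}\ne0$, while $[\fm,\fm_{d-\ell}]=0$. So Proposition~\ref{p:lower} applies with $k=d-\ell-1$ and $q=\ell+1$, and gives the exponent $\alpha(d,\ell)$.

(2) The lower bound follows in the same way from \eqref{e:nd} and the last assertion of Proposition~\ref{p:lower}. For the upper bound, put $\rho=n^{\max\{d,\alpha(d-1,\ov\ell)\}}$.

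If $k=d-1$ then $V=e^{sD}U$ with $s\ll n^d$. If $k\le d-2$, then Propositions~\ref{p:cent} and~\ref{p:regular}, applied to $\G/Z(\G)$, provide $g\in G$ with $\|g\|\ll\rho$ and $V-g\cdot U=yA_d$ for some $y$. As $\rho\ge n^{k+1}$, the norms $|U|_\rho$ and $|V|_\rho$ are $\ll|u_k|\rho^{-k}$, and hence so is $|g\cdot U|_\rho$. Thus $y\ll|u_k|\rho^{d-k}$. The element $\exp(tA_{d-k})$ adds $\pm t\epsilon u_kA_d$ to $g\cdot U$, so the error is corrected by some $t\ll\rho^{d-k}$. In either case we have a conjugator in $G$ of size $\ll\rho$.

The subspace $\fz'=\{X\mid[X,U]\in\fm_d\}$ is spanned by $U$ and some basis vectors: it is $\fg$ if $k=d-1$, and otherwise Proposition~\ref{p:cent} applies to $\fg/\fm_d$. The centraliser $\fz(U)$ is the kernel of the linear form $X\mapsto[X,U]\in\R A_d$ on $\fz'$. This form vanishes on $U$, and its values on the basis vectors are $\ll n^d$ and have bounded denominators. So $\fz(U)$ is $n^d$-spanned, and Lemma~\ref{l:round} applies.
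\end{proof}

\begin{proof}[Proof of Theorem \ref{t:carnot}]
If $\G$ is Carnot, then $\CL_\G(n)\simeq n^d$ by Lemma~\ref{l:carnot} and Theorem~\ref{t:exact}. Suppose that it is not. The exponent in Proposition~\ref{p:lower} is at least $q+2k$. If $\ell\ge1$ then $\fm$ is not abelian, and we get $\CL_\G(n)\succeq n^{d+2}$. If $\ell=0$, then $d$ is odd and $\fm/\fm_d$ is not abelian, and the proposition applied to $\G/Z(\G)$ gives $\CL_\G(n)\succeq n^{d+1}$.

For even $d\ge4$ the bound is attained by the groups of Example~\ref{ex:families} with $\ell=d-3$, since $\alpha(d,d-3)=d+2$. For odd $d\ge5$, let the non-zero brackets in $\fm$ be given, up to antisymmetry, by
$$[A_i,A_{d-i}]=(-1)^iA_d,\qquad [A_1,A_2]=A_{d-1},\qquad [A_1,A_3]=A_d .$$
Then $D$ is a derivation of $\fm$, and the Jacobi identity holds because $[[A_i,A_j],A_m]=0$ for distinct $i,j,m$. Here $\ell=0$ and the central quotient is metabelian with $\ov\ell=d-4$. Theorem~\ref{t:exact}(2) gives the exponent $\alpha(d-1,d-4)=d+1$.
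\end{proof}

\section{Degenerate groups and the proof of Theorem \ref{t:degenerate}}\label{s:degenerate}

In this section $d\ge36$, $k=\lfloor d/4\rfloor$ and $\ell=d-2k+1$. So $\ell>d/2$, the constants $c_{ij}$ are defined for $i+j\le2k-1$, and $\alpha:=\alpha(d,\ell)\le d+2k\le 6k+3$.

With $y=1-x$, the polynomials $P_{ij}=x^{i-1}y^{j-1}-x^{j-1}y^{i-1}$ satisfy $P_{ij}=-P_{ji}=P_{i+1,j}+P_{i,j+1}$. Given a linear map $\mu:\Q[x]\to\Q$ and $\delta\in\Q$, put $c_{ij}=\mu(P_{ij})$ and define
\begin{equation}\label{e:law}
[T,A_i]=A_{i+1},\qquad [A_i,A_j]=c_{ij}A_{i+j+\ell}+\delta P_{ij}(0)A_{i+j+\ell+4}.
\end{equation}
For $i<j$, the number $P_{ij}(0)$ is $1$ if $i=1$ and $0$ otherwise. The identities above say that $D$ is a derivation of an alternating bracket on $\fm$, and $[\fm,[\fm,\fm]]=0$ because $2\ell>d$. So \eqref{e:law} defines a rational filiform Lie algebra, in which $\exp(X)\cdot W=W+[X,W]$ for $X,W\in\fm$. Its degree of commutativity is $\ell$ provided $c_{12}\neq0$. We shall use two patterns of zeros:
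\begin{align*}
Z_1&=\{(1,k)\},\\
Z_2&=\{(1,k),\ (5,k),\ (1,k+4),\ (3,k+4),\ (4,k+4),\ (3,k+5)\}.
\end{align*}

\begin{lemma}\label{l:zeros}
Let $Z=Z_1$, or let $k\ge32$ and $Z=Z_2$. Then $\mu$ can be chosen so that, for $i<j$ with $i+j\le2k-1$, we have $c_{ij}=0$ if and only if $(i,j)\in Z$.
\end{lemma}

\begin{proof}
A rational vector space is not a finite union of proper subspaces. So it suffices to show that if $i<j$ and $P_{ij}$ is in the span of the polynomials indexed by $Z$, then $(i,j)\in Z$. For $Z_1$ this follows by comparing values and first derivatives at $x=0$.

For $Z_2$, suppose $P_{ij}=y^{k-1}h(x)-x^{k-1}h(y)$, where $h(x)\ne0$ lies in the span $H$ of $1,x^4,y^4,x^2y^4,x^3y^4$. (This span contains $x^2y^5$.) Comparing orders of vanishing at $x=0$ gives $i\le8$. Recall that a non-zero polynomial in $y$ with $m$ terms vanishes to order less than $m$ at $y=1$. The polynomial $F=x^{i-1}y^{j-1}-y^{k-1}h(x)$ has at most $16$ terms in $y$, and is symmetric in $x$ and $y$. If $F\ne0$, it therefore vanishes to order less than $16$ at $y=0$, so $j\le16$. But then $x^{k-1}h(y)=y^{k-1}h(x)-P_{ij}$ has at most $8+23$ terms in $y$, which contradicts $k\ge32$. So $F=0$, and $h=x^ay^b$ with $a=i-1$ and $b=j-k\ge0$.

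The coefficients of $y,y^2,y^3$ in an element of $H$ form a multiple of $(2,-3,2)$. For $b\le3$ this forces $h=1$ or $h=x^4$. For $b\ge4$, the polynomial $x^ay^{b-4}$ must lie in the span of $1,x^2,x^3$, so it is $1$, $x^2$, $x^3$ or $x^2y$. These six possibilities make up $Z_2$.
\end{proof}

For $U$ of depth $\kappa\ge2$ and $X\in\fm$, the equation $[X,U]=0$ is the triangular system
\begin{equation}\tag{$E_m$}
\sum_{j=1}^m c_{j,\kappa+m-j}\,u_{\kappa+m-j}\,x_j+\delta u_{\kappa+m-5}\,x_1=0\qquad(1\le m\le2k-1-\kappa).
\end{equation}
Our lower bounds come from divisibility in this system, by way of the following observation (compare \cite[\S2.1]{DV}).

\begin{lemma}\label{l:index}
Let $U\in N\Lambda$ have depth $k$ and all coordinates $\ll n^k$. Suppose that $\fz(U)\not\subseteq\fm_2$, and that a positive integer $\Delta$ divides $x_1$ for all $X\in\fz(U)\cap\Lambda$. Then $\Delta\ll\CL_\G(Cn)+1$ for some constant $C$.
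\end{lemma}

\begin{proof}
Take $Y\in\fz(U)$ with $y_1=\Delta/(2N)$, and round its coordinates to obtain $X\in N\Lambda\cap\fm$. Then $V=\exp(X)\cdot U=U+[X-Y,U]$ has depth $k$ and coordinates $\ll n^k$, so $\|U\|,\|V\|\ll n$. By \eqref{e:s}, any element of $\G$ taking $U$ to $V$ is $\exp X'$ with $X'\in\fm$, and then $N(X'-X)\in\fz(U)\cap\Lambda$. Hence $|x_1'|\ge\Delta/(2N)-N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:degenerate}(1)]
Take the pattern $Z_1$ and $\delta=0$, and put $J=k-2$. Note that $kJ\ge6k+3\ge\alpha$, as $k\ge9$. All indices other than $1$ and $k$ are full, so elements of those depths have conjugators of length $\ll n^\alpha$, as in Theorem~\ref{t:exact}.

Let $u$ have length at most $n$ and let $U$ have depth $\kappa\in\{1,k\}$. Put $j_0=k+1-\kappa$, so that $c_{j_0\kappa}=0$. For $X=\sum_{b=0}^Jx_{j_0+b}A_{j_0+b}$, the condition $[X,U]=0$ consists of $J$ equations, indexed by $a=1,\dots,J$. In equation $a$ the coefficient of $x_{j_0+b}$ is a fixed rational multiple of $u_{\kappa+a-b}$, and the multiple is non-zero when $a=b$. The signed maximal minors, with denominators cleared, give a solution $X\in\Lambda$ with $x_{j_0}\ne0$ and $x_{j_0+b}\ll n^{\kappa J+b}$. In particular $\|X\|\ll n^{kJ}$. The subspace $\R U+\R X+\fm_{2k-\kappa}$ commutes with $U$ and has codimension $|J_\kappa|$ in $\fm$. So $U$ is regular and $\fz(U)$ is $n^{kJ}$-spanned. Proposition~\ref{p:regular} and Lemma~\ref{l:round} give $\CL(n)\preceq n^{kJ}$.

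For the lower bound, let $p$ be a prime between $n^k$ and $2n^k$, and put $U=N(pA_k+A_{k+1})$. We have just seen that $\fz(U)\not\subseteq\fm_2$. The equations $(E_m)$ say that $p\,c_{j+1,k}x_{j+1}=-c_{j,k+1}x_j$ for $1\le j\le J$. When $n$ is large these structure constants are $p$-adic units, so $p^J$ divides $x_1$ in any integral solution. Lemma~\ref{l:index} gives $\CL(n)\succeq n^{kJ}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:degenerate}(2)]
Take the pattern $Z_2$, and put $\theta=c_{1,k+2}c_{3,k+2}/c_{3,k}\ne0$. Let $\G$ and $\G'$ be lattices for the rational algebras with $\delta=\theta$ and $\delta=2\theta$ respectively. Passing to the basis $\lambda T,\lambda^{i+\ell}A_i$ divides $\delta$ by $\lambda^4$, so the two real Lie algebras are isomorphic.

Any $U$ of depth $\kappa\in\{k,k+4\}$ can be written
$$U=u_\kappa e^{\sigma D}(A_\kappa+z_2A_{\kappa+2}+z_3A_{\kappa+3}+\cdots),\qquad \sigma=u_{\kappa+1}/u_\kappa .$$

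\smallskip
\noindent\emph{Claim. If $\kappa=k$, then $\fz(U)\not\subseteq\fm_2$ if and only if $\theta z_2^2=\delta$. If $\kappa=k+4$ and $\fz(U)\not\subseteq\fm_2$, then $z_2=z_3=0$.}
\smallskip

As $e^{\sigma D}$ is an automorphism, we may assume that $\sigma=0$ and $u_\kappa=1$. We try to solve the equations with $x_1=1$. In both cases $(E_1)$ is trivial and $(E_2)$ says $x_2=0$. If $\kappa=k$, then $(E_3)$ says $c_{1,k+2}z_2+c_{3,k}x_3=0$ and $(E_5)$ says $c_{3,k+2}z_2x_3+\delta=0$, while each remaining $(E_m)$ determines $x_m$. If $\kappa=k+4$, then $(E_3)$ and $(E_4)$ say $c_{1,k+6}z_2=0$ and $c_{1,k+7}z_3=0$. This proves the Claim.

\smallskip
\noindent\textbf{The lower bound for $\G$.} Let $p$ be a prime comparable to $n^{k/2}$, with $n$ large, and put
$$U=N\big(2p^2A_k+2pA_{k+1}+(2p^2+1)A_{k+2}\big).$$
Then $z_2=1$, so $\fz(U)\not\subseteq\fm_2$. Let $X\in\fz(U)\cap\Lambda$ have $x_1\ne0$, and let $\nu$ be the $p$-adic valuation. Let $M$ be the minimum of $\nu(x_j)+j$ over $j\le k-1$, and let $j$ be the largest index attaining it. Suppose $j\le k-3$. In $(E_{j+2})$ the term $c_{j,k+2}u_{k+2}x_j$ has valuation $M-j$. The terms in $x_{j+1}$ and $x_{j+2}$ have greater valuation. So does the term involving $\delta$, since it occurs only if $j\ge3$ and has valuation at least $M-1$. This is impossible. So $M\ge j\ge k-2$, and $p^{k-3}$ divides $x_1$. Lemma~\ref{l:index} gives $\CL_\G(n)\succeq n^{k(k-3)/2}$.

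\smallskip
\noindent\textbf{The upper bound for $\G'$.} Put $\rho=n^\alpha$. Let $u,v\in\G'$ be conjugate elements of length at most $n$, where $U$ and $V$ have depth $\kappa<d$. If $\kappa$ is full there is a conjugator of length $\ll\rho$. Otherwise $\kappa\in\{1,3,4,5\}$, and we put $j_0=k$, or $\kappa\in\{k,k+4,k+5\}$, and we put $j_0=1$. Every $j\ne\kappa$ with $c_{j\kappa}=0$ lies in $I=\{j_0,\dots,j_0+5\}$.

The map $X\mapsto[X,V]$ from $\fm/\fm_{2k-\kappa}$ to $\fm_{\kappa+\ell+1}$ has a lower triangular square matrix $(\phi_{mj})$, with $\phi_{jj}=c_{j\kappa}v_\kappa$. The entry $\phi_{mj}$ is a fixed rational combination of $v_\kappa,\dots,v_{\kappa+m-j}$. So it has bounded denominator, and both $\phi_{mj}\ll\rho$ and $\phi_{mj}\ll|v_\kappa|\rho^{m-j}$. When $\kappa\le5$ we impose the condition $x_\kappa=0$, as we may by subtracting a multiple of $V$ from $X$.

To find a real conjugator we solve the consistent system $[X,V]=e^{sD}U-V$. By Lemma~\ref{l:first}, its $m$-th right-hand side is $\ll|v_\kappa|\rho^m$. The $x_j$ with $j<j_0$ are determined successively and satisfy $x_j\ll\rho^j$. The six equations with $m\in I$ then form a consistent system in the $x_j$ with $j\in I$, whose right-hand sides are $\ll\rho^{j_0+6}$. By Cramer's rule it has a solution with $x_j\ll\rho^{j_0+11}$. The remaining equations determine the remaining unknowns, with $x_j\ll\rho^{j+11}$. So $g=\exp(-X)\exp(sT)$ takes $U$ to $V$, and $\|g\|\ll\rho^{12}$.

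In the same way, $\fz(V)$ is spanned by $V$, by $\fm_{2k-\kappa}$, and by vectors $X$ of the following kind: $x_j=0$ for $j<j_0$ and for $j\ge 2k-\kappa$; the $x_j$ with $j\in I$ are integers $\ll\rho^5$; and the others are determined successively. Then $x_j\ll\rho^{j+5}$. Moreover each $x_j$ is a combination, with coefficients of bounded denominator, of the monomials
$$\pi=\prod_t\frac{v_{\kappa+i_t}}{v_\kappa},\qquad i_t\ge1,\quad\sum_ti_t\le k.$$
Let $\Delta$ be the least common denominator of these monomials, and let $j_1$ be the depth of $X$. A bounded multiple of $\Delta X$ lies in $\Lambda$, and $\|\Delta X\|\ll\rho^6\Delta^{1/j_1}$. We shall show that $\Delta^{1/j_1}\ll B^{k/3}$, where $B=|Nv_\kappa|\ll n^{k+5}$.

This is clear if $j_1\ge3$, because $\Delta$ divides $B^k$. Since $c_{j_1\kappa}=0$, the only other possibility is that $j_1=1$ and $\kappa\in\{k,k+4\}$. The Claim rules out $\kappa=k$, as $2$ is not a rational square. If $\kappa=k+4$, the Claim gives $v_{\kappa+i}/v_\kappa=\sigma^i/i!$ for $i\le3$, so $B\sigma^3\in\Z$. Each $\pi$ is then a fixed rational multiple of $\sigma^a$ times $b$ further ratios, where $a+4b\le k$. Hence $B^k\pi^3$ has bounded denominator, and $\Delta^3\ll B^k$ as required.

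Lemma~\ref{l:round}, with $u$ and $v$ interchanged, now gives $\CL_{\G'}(n)\preceq n^{k(k+5)/3+12\alpha}$, and $\alpha\le6k+3$.
\end{proof}

\section{The proof of Theorem \ref{t:upper}}\label{s:upper}

We return to an arbitrary finitely generated, torsion-free nilpotent group, with the notation of Section~\ref{s:distance}. Note that $R=\sum_i(w_i-1)$. Fix $V\in\log\G$ with $\|V\|\ll n$, and put $P=n^R$. A \emph{coordinate subspace} is one that is spanned by basis vectors. The first lemma is a weighted version of the estimate on minors in \cite{BR2}.

\begin{lemma}\label{l:cramer}
The centraliser $\fz(V)$ is $P$-spanned. If $\fh$ and $\ff$ are coordinate subspaces, then every $Y$ in the image of the map $\fh\to\fg/\ff$, $X\mapsto[X,V]$, has a preimage with $|X|_n\ll P|Y|_n$.
\end{lemma}

\begin{proof}
The $(i,j)$ entry of $\ad V$ has bounded denominator and is $\ll n^{w_i-w_j}$. So the minor with rows $I$ and columns $J$ is $\ll n^{R'}$, where $R'=\sum_Iw_i-\sum_Jw_j\le R$. The kernel is spanned by vectors whose coordinates are signed minors, which gives the first assertion. With respect to the basis $(n^{w_i}E_i)$ the entries are bounded, and the reciprocal of each non-zero minor is $\ll P$. Cramer's rule gives the second assertion.
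\end{proof}

\begin{lemma}\label{l:double}
Let $\fh$ and $\ff_1\supseteq\dots\supseteq\ff_{t+1}=0$ be coordinate subspaces, where $t\ge1$, such that $\fh$ is a subalgebra and $[\fh,\ff_i]\subseteq\ff_{i+1}$. Let $W\in\exp(\fh)\cdot V$ satisfy $W-V\in\ff_1$ and $|W-V|_n\ll b$, where $b\ge1$. Then $g\cdot W=V$ for some $g$ with $\|g\|\ll n(Pb)^{2^{t-1}}$.
\end{lemma}

\begin{proof}
Put $L_i=(Pb)^{2^{i-1}}$. Call a vector \emph{$i$-small} if it lies in $\ff_i$ and, for each $p\ge0$, its component in $\ff_{i+p}/\ff_{i+p+1}$ has norm $|\cdot|_n\ll L_i^{p+1}/P$. Starting from $W_1=W$, we construct $W_i\in\exp(\fh)\cdot V$ with $W_i-V$ being $i$-small.

Given $W_i=e^{\ad Y}V$ with $Y\in\fh$, we have
$$[Y,V]=\frac{\ad Y}{e^{\ad Y}-1}(W_i-V)\equiv W_i-V\pmod{\ff_{i+1}}.$$
So Lemma~\ref{l:cramer} provides $X\in\fh$ with $[X,V]\equiv V-W_i$ modulo $\ff_{i+1}$ and $|X|_n\ll L_i$. The vector $[X,V]$ is $i$-small, because of this congruence and because $L_i\le L_i^2/P$. Also $\ad X$ preserves $i$-smallness. Put $W_{i+1}=e^{\ad X}W_i$. Then
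$$W_{i+1}-V=e^{\ad X}(W_i-V)+\frac{e^{\ad X}-1}{\ad X}[X,V]$$
is $i$-small and lies in $\ff_{i+1}$. It is therefore $(i+1)$-small, since $L_i^{p+2}\le L_{i+1}^{p+1}$. Finally $W_{t+1}=V$, and each of the $t$ elements $X$ used has $\|X\|\ll nL_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
By Lemmas~\ref{l:round} and~\ref{l:cramer}, it is enough to find real conjugators. For the first assertion, apply Lemma~\ref{l:double} with $W=U$, $\fh=\fg$, $\ff_i=\fg_{i+1}$, $t=c-1$ and $b=1$.

For a filiform group $R=d(d-1)/2$, and the case $\ell=0$ follows from the first assertion. Suppose $\ell\ge1$. As before, we may assume that $U$ has depth $k<d$. With $s\ll n^{k+1}$ as in \eqref{e:s}, the vector $W=e^{sD}U$ satisfies $|W-V|_n\ll n^{k(d-k)}\le P$. Apply Lemma~\ref{l:double} with $\fh=\fm$, $\ff_i=\fm_{k+i(\ell+1)}$, $t=\lfloor d/(\ell+1)\rfloor$ and $b=P$. The resulting exponent is $1+2^tR\le2^td^2$.
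\end{proof}

\begin{thebibliography}{MMNV22}

\bibitem[Bla58]{Bla}
N.~Blackburn. On a special class of $p$-groups. \emph{Acta Math.}, 100:45--92, 1958.

\bibitem[BR26a]{BR}
M.~R. Bridson and T.~R. Riley. The lengths of conjugators in the model filiform groups. \emph{Math. Z.}, 312:97, 2026. arXiv:2506.01235.

\bibitem[BR26b]{BR2}
M.~R. Bridson and T.~R. Riley. Linear Diophantine equations and conjugator length in 2-step nilpotent groups. \emph{Bull. Lond. Math. Soc.}, 2026. arXiv:2506.01239.

\bibitem[BRS26]{BRS}
M.~R. Bridson, T.~R. Riley, and A.~W. Sale. Conjugator length in finitely presented groups. Preprint, arXiv:2607.20401, 2026.

\bibitem[CG90]{CG}
L.~J. Corwin and F.~P. Greenleaf. \emph{Representations of nilpotent Lie groups and their applications, Part I}. Cambridge University Press, 1990.

\bibitem[DV26]{DV}
J.~Der\'e and K.~Vandermeersch. Conjugator length in nilpotent groups. Preprint, arXiv:2609.14190, 2026.

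\bibitem[Gui73]{Gui}
Y.~Guivarc'h. Croissance polynomiale et p\'eriodes des fonctions harmoniques. \emph{Bull. Soc. Math. France}, 101:333--379, 1973.

\bibitem[GW26]{GW}
C.~Gillis and F.~Wagner. Conjugator length in finitely presented groups. Preprint, arXiv:2601.08053, 2026.

\bibitem[MMNV22]{MMNV}
J.~Macdonald, A.~Myasnikov, A.~Nikolaev, and S.~Vassileva. Logspace and compressed-word computations in nilpotent groups. \emph{Trans. Amer. Math. Soc.}, 375(8):5425--5459, 2022.

\bibitem[Pad92]{Pade}
H.~Pad\'e. Sur la repr\'esentation approch\'ee d'une fonction par des fractions rationnelles. \emph{Ann. Sci. \'Ecole Norm. Sup. (3)}, 9:3--93, 1892.

\bibitem[Ver70]{Ver}
M.~Vergne. Cohomologie des alg\`ebres de Lie nilpotentes. Application \`a l'\'etude de la vari\'et\'e des alg\`ebres de Lie nilpotentes. \emph{Bull. Soc. Math. France}, 98:81--116, 1970.

\end{thebibliography}

\end{document}
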